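\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{thmint}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\num}{N}
\DeclareMathOperator{\wnum}{w-N}
\DeclareMathOperator{\Nef}{Nef^1}
\DeclareMathOperator{\cNef}{c-Nef^1}
\DeclareMathOperator{\dv}{div}

\title{Approximation of nef $b$-divisor classes\\ by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Dang and Favre that nef $b$-divisor classes are limits of decreasing sequences of nef Cartier classes. The proof works over any algebraically closed field of characteristic $0$, countable or not, and gives uniform convergence directly. Multiplier ideals and Diskant's inequality are both replaced by one dimension count for sections of ample divisors.
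\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Shokurov's $b$-divisors describe objects that no single birational model of a variety can capture, such as the positive part of a big line bundle~\cite{BFJ,KM} or the singularities of a semipositive metric~\cite{BBHJ,Xia1}. Intersecting them is delicate, because the intersection product is not weakly continuous, even on nef Cartier classes. Dang and Favre~\cite{DF} removed this obstacle by showing that nef classes can be approximated from above, and they built their intersection theory on that result. The purpose of this note is to prove their approximation theorem using only textbook facts about divisors.

\begin{center} $\diamond$ \end{center}

Throughout, $K$ is an algebraically closed field of characteristic $0$, and $X$ is a smooth projective variety over $K$ of dimension $d\ge1$. We keep the notation of~\cite{DF}, which is recalled in \S\ref{sec:basics}. A $b$-divisor class $\alpha$ consists of a real numerical class $\alpha_Y$ on each smooth model $Y$ over $X$, these classes being compatible under push-forward. The cone $\cNef(\X)$ consists of those obtained by pulling back a nef class from one model, and the cone $\Nef(\X)$ of nef $b$-divisor classes is its closure. We write $\alpha\le\beta$ when every $\beta_Y-\alpha_Y$ is pseudo-effective. Finally, $\om\in\cNef(\X)$ denotes the class determined by a fixed ample class on $X$.

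\begin{thmint}[Dang--Favre]\label{thm:main}
Every $\alpha\in\Nef(\X)$ is the limit of a decreasing sequence $(\alpha_n)_{n\ge1}$ in $\cNef(\X)$. The sequence can be chosen so that
\begin{equation}\label{eq:main}
\alpha+2^{-n}\om\le\alpha_n\le\alpha+2^{1-n}\om\qquad\text{for all } n\ge1.
\end{equation}
\end{thmint}

The first assertion is the main theorem of~\cite{DF}, and the second follows from~\cite[Corollary~3.8]{DF}. Our contribution is the proof.

The original argument has two stages. A decreasing \emph{net} is first obtained from asymptotic multiplier ideals, using the subadditivity theorem and the global generation that comes from Nadel vanishing. To pass to a \emph{sequence}, Dang and Favre then construct the intersection product of nef $b$-divisor classes and extend to it the Diskant inequality of~\cite[Theorem~F]{BFJ}, which itself rests on the differentiability of the volume.

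We know of two other approaches to the general statement. Boucksom and Jonsson~\cite{BJ} recover it from pluripotential theory over a trivially valued field, again by way of multiplier ideals. (The envelope property that underlies their theory was recently extended to all characteristics by Fang, Han and Xia~\cite{FHX}, using test ideals.) Over $\mathbb{C}$, Xia represents a nef and big $b$-divisor class by a closed positive current and applies Demailly's approximation theorem, see~\cite{Xia1} and~\cite[Corollary~11.1.7]{Xia2}. For the special case of toroidal $b$-divisors, a proof without multiplier ideals is due to Botero and Burgos Gil~\cite[Lemma~5.9]{BB}.

\begin{center} $\diamond$ \end{center}

Our proof is based on the following implication, valid for nef Cartier classes $\beta\le\theta$ and $\gamma$ (Proposition~\ref{prop:count}):
\begin{equation}\label{eq:intro}
\bigl((\theta+\gamma)^d\bigr)-\bigl((\beta+\gamma)^d\bigr)<(\gamma^d)
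\quad\Longrightarrow\quad
\theta\le\beta+\gamma .
\end{equation}
It holds because two subspaces of a vector space must meet when their dimensions add up to more than the dimension of the whole space.

To apply it, we look at the nef Cartier classes $\beta$ that lie below $\alpha+\om$ on a given model $Y$. They form a directed set. By~\eqref{eq:intro}, an element that almost maximizes the number $((\beta+\om)^d)$ dominates the whole set up to an error $\om$. If $Y$ is chosen so that the supremum of these numbers is almost minimal, this element satisfies $\alpha-\om\le\beta\le\alpha+2\om$. Since $\om$ can be rescaled, the theorem follows.

Besides resolution of singularities, the argument needs only the basic properties of the ample and big cones and the leading term of the Hilbert polynomial of an ample divisor. It does not use multiplier ideals, Kodaira-type vanishing, Fujita approximation, nef envelopes or the volume of non-nef classes, and only Cartier classes are ever intersected.

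Several of the ideas have precedents. The directedness (Lemma~\ref{lem:directed}) is essentially~\cite[Lemma~2.6]{BFJ}, see also~\cite[Lemma~3.4]{KM}; we include a proof. The principle that a small loss of volume forces domination is the content of Diskant's inequality, and it is used in this way in~\cite[\S3.2]{DF}. Darvas, Di Nezza and Lu~\cite[\S4]{DDL} proved an analytic counterpart for non-pluripolar masses. The linear algebra behind~\eqref{eq:intro} is familiar from the classical proof of Clifford's theorem on curves, and its convex analog is the supermodularity of the volume under Minkowski sums~\cite[Theorem~4.5]{FMMZ}. What we add is the observation that this count gives a sufficient form of the principle, and that the principle yields the whole theorem with no prior construction of approximants from above.

\begin{center} $\diamond$ \end{center}

Two comments on the scope of the method are in order. The hypothesis on the characteristic serves only to produce smooth models; we do not discuss $b$-divisor classes on singular models. Projectivity, on the other hand, is essential, since we count sections. In particular we do not recover the results of~\cite{Xia1} on transcendental classes.

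\section{Background on divisors and $b$-divisor classes}\label{sec:basics}

This section fixes the notation and lists the facts that we use without proof.

\subsection{Numerical classes of divisors}

Let $Y$ be a smooth projective variety of dimension $d$ over $K$, and let $\num^1(Y)$ be its real N\'eron--Severi space. Divisors have integer coefficients. We always view sections as rational functions:
\[
H^0(Y,D)=\{f\in K(Y)^*,\ \dv_Y(f)+D\text{ is effective}\}\cup\{0\}.
\]
Thus $H^0(Y,D)\subset H^0(Y,D')$ whenever $D'-D$ is effective.

The pseudo-effective cone is the closed convex cone in $\num^1(Y)$ generated by effective divisors, and the classes in its interior are called big. We write $\xi\le\eta$ if $\eta-\xi$ is pseudo-effective, and $\xi<\eta$ if $\eta-\xi$ is big. The first relation is closed, the second is open, and $\xi\le\eta<\zeta$ implies $\xi<\zeta$.

The following facts are standard. See~\cite[\S\S1.2, 1.4 and 2.2]{Laz}, and~\cite[\S1]{BFJ} for the last assertion of (b).
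\begin{enumerate}
\item[(a)] Ampleness is a numerical property. The ample cone is the interior of the nef cone, and ample classes are big.
\item[(b)] A divisor whose class is big has a positive multiple that is linearly equivalent to an effective divisor. The pseudo-effective cone contains no line.
\item[(c)] Under a birational morphism of smooth projective varieties, pseudo-effectivity and bigness are preserved by pull-back and by push-forward, and nefness is preserved by pull-back.
\item[(d)] The product of a pseudo-effective class with $d-1$ nef classes is non-negative. Hence the intersection number of $d$ nef classes is non-decreasing in each of them.
\item[(e)] If $D$ is ample, then $\dim H^0(Y,mD)=(D^d)\,m^d/d!+O(m^{d-1})$ as $m\to\infty$.
\end{enumerate}

\subsection{Cartier and nef $b$-divisor classes}

A \emph{model} is a smooth projective variety $Y$ with a birational morphism to $X$. We identify $K(Y)$ with $K(X)$, and write $Z\ge Y$ when the induced map $Z\dashrightarrow Y$ is a morphism. By Hironaka's theorem~\cite{Hir}, models form a directed set, and any non-empty linear system on a model pulls back, on all high enough models, to the sum of a fixed divisor and a basepoint free system.

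The space of $b$-divisor classes is the projective limit $\wnum^1(\X)=\varprojlim_Y\num^1(Y)$ under push-forward, with the projective limit (or weak) topology. For $\alpha=(\alpha_Y)$ and $\beta=(\beta_Y)$ in this space, $\alpha\le\beta$ means that $\alpha_Y\le\beta_Y$ for all $Y$. This is a closed relation, and by (c) it is enough to check it on the models lying above a given one.

A class $\xi\in\num^1(Y)$ \emph{determines} a $b$-divisor class $[\xi]$, whose component on each $Z\ge Y$ is the pull-back of $\xi$. Classes of this form are called Cartier. By (c), we have $[\xi]\ge0$ if and only if $\xi\ge0$. Finitely many Cartier classes are always determined on a common model, and their intersection numbers can be computed on any such model.

We let $\cNef(\X)$ be the convex cone of classes $[\xi]$ with $\xi$ nef on some model, and $\Nef(\X)$ be its closure in $\wnum^1(\X)$. Note that a point of $\Nef(\X)$ is a priori only the limit of a net in $\cNef(\X)$.

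Recall that $\om$ is determined by an ample class on $X$. We have $(\om^d)>0$, and $\om_Y$ is big for every $Y$ by (c). Consequently every Cartier class is bounded above by a multiple of $\om$.

\section{Uniform approximation of nef $b$-divisor classes}

Theorem~\ref{thm:main} will follow at once from the next statement.

\begin{thm}\label{thm:uniform}
For every $\alpha\in\Nef(\X)$ and every $\epsilon>0$, there is a class $\alpha'\in\cNef(\X)$ such that $\alpha\le\alpha'\le\alpha+\epsilon\om$.
\end{thm}

After a preliminary lemma in \S\ref{sec:directed}, we prove this result in \S\ref{sec:uniform} and deduce Theorem~\ref{thm:main} in \S\ref{sec:main}. The last subsection derives the multiplicative form of the approximation that is used in~\cite{DF}.

\subsection{Nef Cartier classes below a given class}\label{sec:directed}

Given a model $Y$ and a class $\xi\in\num^1(Y)$, set
\[
\cD(\xi):=\{\beta\in\cNef(\X),\ \beta_Y<\xi\}.
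\]
As in~\cite{BFJ,KM}, upper bounds in this set are supplied by moving parts of linear systems.

\begin{lem}\label{lem:directed}
For any $\beta_1,\beta_2\in\cD(\xi)$, there is a class $\theta\in\cD(\xi)$ such that $\beta_i\le\theta\le[\xi]$ for $i=1,2$.
\end{lem}

\begin{proof}
Take a model $\pi\colon Z\to Y$ on which $\beta_1$ and $\beta_2$ are determined by nef classes. Adding small ample classes to these, and subtracting a small ample class from $\xi$, we obtain rational ample classes $b_i\in\num^1(Z)$ and a rational class $\eta\in\num^1(Y)$ with
\[
\beta_i\le[b_i]\qquad\text{and}\qquad\pi_*b_i<\eta<\xi .
\]
By (b), for a suitable integer $m>0$ we can represent $m\eta$ by a divisor $L$, and $mb_i$ by a very ample divisor $B_i$, so that $L-\pi_*B_i$ is linearly equivalent to an effective divisor. Changing $B_i$ by a principal divisor, we may assume that $L-\pi_*B_i$ is effective. Then
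\[
H^0(Z,B_i)\subset H^0(Y,\pi_*B_i)\subset H^0(Y,L).
\]
Now resolve the base locus of $|L|$ on a model $\mu\colon W\to Z$. This gives $\mu^*\pi^*L=M+F$, where $F$ is effective, $M$ is basepoint free and $H^0(W,M)=H^0(Y,L)$.

The divisor $M-\mu^*B_i$ is effective. Indeed, let $\Gamma$ be a prime divisor on $W$. Since $B_i$ is basepoint free, there is a non-zero $f\in H^0(Z,B_i)$ such that $\dv_W(f)+\mu^*B_i$ has coefficient $0$ along $\Gamma$. As $f\in H^0(W,M)$, the coefficient of $\dv_W(f)+M$ along $\Gamma$ is non-negative, and hence so is that of $M-\mu^*B_i$.

The nef Cartier class $\theta:=\frac1m[M]$ thus satisfies $\beta_i\le[b_i]\le\theta\le[\eta]\le[\xi]$. It belongs to $\cD(\xi)$ because $\theta_Y\le\eta<\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

The dimension count is contained in the next proposition, which we prove at the end of this subsection.

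\begin{prop}\label{prop:count}
Let $\beta,\theta,\gamma\in\cNef(\X)$ satisfy $\beta\le\theta$ and
\begin{equation}\label{eq:gap}
\bigl((\theta+\gamma)^d\bigr)<\bigl((\beta+\gamma)^d\bigr)+(\gamma^d).
\end{equation}
Then $\theta\le\beta+\gamma$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Replacing $\om$ by $\frac\epsilon3\om$, we may assume that $\epsilon=3$. For each model $Y$, put
\[
\cD_Y:=\cD(\alpha_Y+\om_Y).
\]
Since $\om_Y$ is big, the condition $\beta_Y<\alpha_Y+\om_Y$ defines an open neighborhood of $\alpha$ in $\wnum^1(\X)$. As $\alpha$ is nef, it therefore lies in the closure of $\cD_Y$. In particular $\cD_Y$ is not empty. By (c), we have $\cD_Z\subset\cD_Y$ whenever $Z\ge Y$.

Define
\[
v(\beta):=\bigl((\beta+\om)^d\bigr)\quad\text{for }\beta\in\cNef(\X),
\qquad\text{and}\qquad
s:=\inf_Y\ \sup_{\beta\in\cD_Y}v(\beta).
\]
Choose $C>0$ with $[\alpha_X]+\om\le C\om$. By Lemma~\ref{lem:directed}, every $\beta\in\cD_X$ satisfies $\beta\le C\om$. Hence (d) gives $0\le s\le(C+1)^d(\om^d)$, so that $s$ is finite.

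By the definition of $s$, we can fix a model $Y$ such that
\begin{equation}\label{eq:upper}
v(\theta)<s+\tfrac12(\om^d)\qquad\text{for all }\theta\in\cD_Y,
\end{equation}
and then choose, for each model $Z\ge Y$, a class $\beta^Z\in\cD_Z\subset\cD_Y$ such that
\begin{equation}\label{eq:lower}
v(\beta^Z)>s-\tfrac12(\om^d).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\beta\le\beta^Z+\om\qquad\text{for all }\beta\in\cD_Y\text{ and all }Z\ge Y.
\end{equation}
Indeed, Lemma~\ref{lem:directed} provides $\theta\in\cD_Y$ with $\beta\le\theta$ and $\beta^Z\le\theta$. From~\eqref{eq:upper} and~\eqref{eq:lower} we get $v(\theta)<v(\beta^Z)+(\om^d)$. Proposition~\ref{prop:count} with $\gamma=\om$ now gives $\theta\le\beta^Z+\om$, which proves the claim.

We use~\eqref{eq:claim} twice. First take $Z=Y$. Since $\alpha$ is in the closure of $\cD_Y$ and the order is closed, we obtain
\[
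\alpha\le\beta^Y+\om .
\]
Next take $\beta=\beta^Y$, and read the inequality on the model $Z$. Since $\beta^Z\in\cD_Z$, we obtain
\[
(\beta^Y)_Z\le(\beta^Z)_Z+\om_Z\le\alpha_Z+2\om_Z .
\]
This holds for all $Z\ge Y$, so $\beta^Y\le\alpha+2\om$. The nef Cartier class $\alpha':=\beta^Y+\om$ therefore satisfies $\alpha\le\alpha'\le\alpha+3\om$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We regard $\beta,\theta,\gamma$ as nef classes on a single model $Y$. Consider the set of triples $(\beta',\theta',\gamma')$ of ample classes that satisfy $\beta'<\theta'$ and~\eqref{eq:gap}. It is open in $\num^1(Y)^3$, and it contains $(\beta+th,\theta+2th,\gamma+th)$ for $h$ ample and all small $t>0$. Our triple is thus a limit of rational points of this set. The conclusion is a closed condition, so we may assume that $\beta,\theta,\gamma$ are rational and ample, with $\beta<\theta$.

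The statement is invariant under scaling the three classes by the same positive integer. By (b), we may therefore represent $\gamma$ by an ample divisor $A$, the class $\theta-\beta$ by an effective divisor $E$, and $\theta$ by a very ample divisor $T$. Taking $T$ general in its linear system, we may assume that it is effective and has no component in common with $E$.

As $T$ and $E$ are effective, for each $m\ge1$ we have two inclusions
\[
H^0\bigl(Y,mA\bigr)\ \subset\ H^0\bigl(Y,m(A+T)\bigr)\ \supset\ H^0\bigl(Y,m(A+T-E)\bigr).
\]
The divisors $A$, $A+T$ and $A+T-E$ are ample, with classes $\gamma$, $\theta+\gamma$ and $\beta+\gamma$. By (e) and~\eqref{eq:gap}, for large $m$ the dimensions of the two outer spaces add up to more than the dimension of the middle one. Hence the outer spaces share a non-zero element $f$.

Consider the divisor $\dv_Y(f)+m(A-E)$. Along a prime divisor that is not a component of $E$, it has the same coefficient as the effective divisor $\dv_Y(f)+mA$. Along a component of $E$, which is not a component of $T$, it has the same coefficient as the effective divisor $\dv_Y(f)+m(A+T-E)$. It is therefore effective. Its class is $m(\gamma-\theta+\beta)$, so $\theta\le\beta+\gamma$.
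\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For each $n\ge1$, apply Theorem~\ref{thm:uniform} with $\epsilon=2^{-n}$ and add $2^{-n}\om$ to the resulting class. This gives $\alpha_n\in\cNef(\X)$ satisfying~\eqref{eq:main}. The sequence is decreasing, since
\[
\alpha_{n+1}\le\alpha+2^{-n}\om\le\alpha_n .
\]
Let $Y$ be any model. The pseudo-effective cone of $Y$ is closed and contains no line, so the set $\{\xi\in\num^1(Y),\ 0\le\xi\le2\om_Y\}$ is bounded. This set contains $2^n(\alpha_n-\alpha)_Y$ for every $n$. Hence $(\alpha_n)_Y\to\alpha_Y$ for all $Y$, that is, $\alpha_n\to\alpha$. \qed

\subsection{Application to classes of positive self-intersection}

For $\alpha\in\Nef(\X)$, Dang and Favre define $(\alpha^d)$ as the infimum of $(\beta^d)$ over all $\beta\in\cNef(\X)$ with $\beta\ge\alpha$. The following result is~\cite[Corollary~3.8]{DF}, where it is deduced from Diskant's inequality. It also follows from our dimension count.

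\begin{cor}
Let $\alpha\in\Nef(\X)$ satisfy $(\alpha^d)>0$, and let $\epsilon>0$. Then some $\alpha'\in\cNef(\X)$ satisfies $(1-\epsilon)\alpha'\le\alpha\le\alpha'$.
\end{cor}

\begin{proof}
Take $(\alpha_n)$ as in Theorem~\ref{thm:main}, and $C>0$ such that $\alpha_1\le C\om$. If $c>0$ is small enough, then by (d) we have, for all $n$,
\[
\bigl((c\om+\alpha_n)^d\bigr)-(\alpha_n^d)\le\bigl((C+c)^d-C^d\bigr)(\om^d)<(\alpha^d)\le(\alpha_n^d).
\]
Proposition~\ref{prop:count} with $(\beta,\theta,\gamma)=(0,c\om,\alpha_n)$ gives $c\om\le\alpha_n$, and so $c\om\le\alpha$ in the limit. Theorem~\ref{thm:uniform} now provides $\alpha'\in\cNef(\X)$ with
\[
\alpha\le\alpha'\le\alpha+\epsilon c\,\om\le\alpha+\epsilon\alpha'. \qedhere
\]
\end{proof}

\end{document}
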